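# A short proof of the Mordell–Lang theorem in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Hrushovski's Mordell–Lang theorem for all semiabelian varieties in characteristic $p$ using only classical algebraic geometry. The proof needs neither model theory nor the Manin–Mumford theorem. The case of a divisor follows from the theorem of the square, and purity of the branch locus reduces the general case to it.

## 1. Introduction

Throughout, $k=\overline{\mathbb F}_p$, and $q$ denotes a power of $p$.

**Theorem 1.1 (Hrushovski).** *Let $A$ be a semiabelian variety over an algebraically closed field $L$ of characteristic $p$, and let $X\subset A$ be an irreducible closed subvariety. Let $\Gamma\subset A(L)$ be a finitely generated subgroup, and put*
$$\Gamma'=\{x\in A(L): nx\in\Gamma\text{ for some $n$ prime to $p$}\}.$$
*Suppose that $X\cap\Gamma'$ is Zariski dense in $X$. Then there are a semiabelian variety $B$ over $k$, a subvariety $Y\subset B$ over $k$, a homomorphism $h\colon B_L\to A/\operatorname{Stab}_A(X)$ with finite kernel, and a point $a\in (A/\operatorname{Stab}_A(X))(L)$ such that*
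$$X/\operatorname{Stab}_A(X)=h(Y_L)+a.$$

The main theorem of Ziegler [Z] is the case where $X\cap\Gamma$ is dense.

### Previous proofs

Abramovich and Voloch [AV] proved special cases, including the isotrivial case and cases with $A$ ordinary. Pillay and M. Ziegler [PZ] recovered some of these by a short jet argument, which inseparability obstructs in general. I know of the following approaches that need no such hypothesis.

* Hrushovski [H] uses the dichotomy theorem for Zariski geometries [HZ].
* Rössler [R], extended by Corpet [Co], uses jet schemes to reduce to the work of Pink and Rössler [PR]. That work classifies subvarieties invariant under an isogeny and proves the Manin–Mumford theorem, using Dieudonné modules.
* Ziegler [Z] reduces to [PR] using formal and rigid geometry and slope filtrations of $p$-divisible groups.
* Benoist, Bouscaren and Pillay [BBP1] reduce the case of abelian varieties of trace zero over a function field in one variable to [PR], using model theory and a "theorem of the kernel". In [BBP2] they reduce the semiabelian case to the abelian one.

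Thus each of these rests on either [HZ] or [PR].

### What is new

The contribution of this paper is a complete proof that uses neither of those results. It also uses no jets, derivations of the base field, formal groups, Dieudonné theory or heights. Its inputs are the textbook facts listed in §2.

Work over a suitable separably closed field $K$. Call a subvariety *horizontal* if its preimage under multiplication by every $q$ has dense $K$-points. The proof has three main steps.

1. Intersections of horizontal sets are horizontal, because multiplication by $p$ has zero differential (§3).
2. A horizontal divisor gives a rational function whose values at torsion points lie in $k$. This forces the group to be isotrivial modulo the stabilizer of the divisor (§4).
3. By the first step, branch loci of maps between horizontal varieties are horizontal. By purity, they supply divisors (§5).

In §6 we deduce that a horizontal variety with finite stabilizer generates an isotrivial group. In §7 we reduce Theorem 1.1 to this statement.

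### Borrowed ideas

Passing to cosets of $q\Gamma$ and descending to $K^q$ come from [AV]. Horizontal sets are an elementary substitute for the closed subsets of Hrushovski's group $\bigcap_q qA(K)$, and §6 plays the role of his socle theorem. The choice of a translate by compactness follows [Z]. Castle [Ca] used purity of ramification to bound the dimension of minimal sets in work on Zilber's trichotomy; see also [CHY]. Fibres of addition maps over torsion points were used by Xie and Yuan [XY] for the geometric Bogomolov conjecture.

## 2. Conventions and classical facts

We identify varieties with their points over an algebraically closed field. Algebraic subgroups, including stabilizers, are taken reduced; in Theorem 1.1 either convention may be used. "Generically finite" means generically finite onto the image.

Let $G$ be a semiabelian variety, and let $[n]$ denote multiplication by $n$. An irreducible $X\subset G$ *generates* $G$ if the sum map $X^m\to G$ is dominant for some $m$. We call $G$ *isotrivial* if it is isogenous to a semiabelian variety defined over $k$.

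We use the following facts.

**(A)** The map $[n]$ is finite, flat and surjective. It is étale if $p\nmid n$, and $[p]$ has zero differential. The torsion points of order prime to $p$ are dense. Connected subgroups and quotients of $G$ are semiabelian, and isogeny is an equivalence relation.

**(B) Rigidity.** If $G$ is defined over a separably closed subfield, its prime-to-$p$ torsion points are rational over that subfield. By (A), every connected subgroup is then defined over it. Applying this to graphs, so is every homomorphism between two such groups. In particular, connected subgroups of products of isotrivial groups are isotrivial.

**(C)** An abelian variety is isogenous to a product of simple abelian subvarieties [M, §19]. For a divisor $D$ on $G$ with translates $D_{\pm a}$, the divisor $D_a+D_{-a}-2D$ is principal. For abelian varieties this is the theorem of the square [M, §6]. It follows for $G$ because $G$ is open in a vector bundle over its abelian quotient, so every divisor class is pulled back from that quotient.

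**(D)** Let $M'\to M$ be a finite surjective morphism of degree $d$ from a normal irreducible variety to a smooth one.

* It is étale over any point having at least $d$ preimages [SGA1, I.10.11].
* If it is étale outside codimension two, it is étale (Zariski–Nagata purity [SGA1, X.3.1]).
* If it is étale and $M$ is an abelian variety, then $M'$ is an abelian variety (Serre–Lang [M, §18]).

**(E)** A rational map from an abelian variety to $G$ that is defined outside codimension two is a morphism (Weil [BLR, 4.4, Theorem 1]). By the rigidity lemma [M, §4], it is a homomorphism followed by a translation.

**Lemma 2.1.** *Let $X\subset G$ be irreducible and closed over $L$. Let $\Omega\supset L$ be algebraically closed, and let $x\in X(\Omega)$ be generic over $L$. If $S\subset G_\Omega$ is a connected subgroup with $x+S\subset X_\Omega$, then $S$ is defined over $L$ and stabilizes $X$.*

*Proof.* By (B), $S$ is defined over $L$. For $s\in S(L)$, the closed set $X-s$ is defined over $L$ and contains $x$, so it contains $X$. ∎

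## 3. Horizontal sets

In §§3–6, $K$ is a separably closed field with
$$\bigcap_q K^q=k,$$
and $L$ is its algebraic closure. Semiabelian varieties are defined over $K$ unless stated otherwise, and subsets are sets of $L$-points.

The toric part $T$ of $G$ is split, say $T=\mathbb G_m^t$. We use the standard smooth compactification
$$\overline G=G\times^T(\mathbb P^1)^t,$$
and we compactify products factor by factor. The formula $(g,z)\mapsto(qg,z^q)$ extends $[q]$ to a finite surjective endomorphism of $\overline G$ with $[q]^{-1}G=G$. This endomorphism is flat, hence open.

**Definition.** A locally closed set $Y\subset\overline G$ is *horizontal* if, for every $q$, the $K$-points of $[q]^{-1}Y$ are dense in $[q]^{-1}Y$.

Smooth $K$-varieties have dense $K$-points, so $G$, $\overline G$ and $\overline G\setminus G$ are horizontal. Horizontality is preserved by finite unions, products, group automorphisms and passage to open subsets. It is preserved by closure because $[q]$ is open. Hence **irreducible components of horizontal sets are horizontal**. The projection of a closed horizontal subset of $\overline G\times G'$ to $G'$ is also horizontal, since this projection commutes with $[q]^{-1}$.

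**Lemma 3.1.** *If $f$ is regular on an open set $U\subset\overline G$, then $f\circ[q]$ is the $q$-th power of a regular function on $[q]^{-1}U$.*

*Proof.* We have $d(f\circ[p])=0$ and $L$ is perfect, so $f\circ[p]$ is a $p$-th power in $L(G)$. The root is regular by normality. Now iterate. ∎

**Lemma 3.2.** *The intersection of two horizontal sets $Y,Z\subset\overline G$ is horizontal.*

*Proof.* We may assume that $Y$ and $Z$ are closed. Their preimages under any $[q]$ are again horizontal, so it suffices to show that $K$-points are dense in $Y\cap Z$.

Work on an affine open set $U$ defined over $K$. A $K$-linear map $\lambda\colon L\to K$ acts on the coefficients of functions in $L[U]=K[U]\otimes_KL$. At a $K$-point $x$ we have $(\lambda f)(x)=\lambda(f(x))$. So $\lambda$ preserves the ideal of any closed set with dense $K$-points. The same holds on $[q]^{-1}U$.

Let $f\in L[U]$ vanish on $Y\cap Z$. By the Nullstellensatz, $f^q=g+h$ for some $q$, where $g$ vanishes on $Y$ and $h$ on $Z$. Pull back by $[q]$ and take $q$-th roots, using Lemma 3.1:
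$$f\circ[q]=g_1+h_1,$$
where $g_1$ vanishes on $[q]^{-1}Y$ and $h_1$ on $[q]^{-1}Z$. Both sets have dense $K$-points, so
$$(\lambda f)\circ[q]=\lambda g_1+\lambda h_1$$
vanishes on $[q]^{-1}(Y\cap Z)$. Thus $\lambda f$ vanishes on $Y\cap Z$ for every $\lambda$.

Expanding $f$ in a $K$-basis of $L$, we conclude that the radical ideal of $Y\cap Z$ is generated by elements of $K[U]$. So $Y\cap Z$ comes from a geometrically reduced $K$-scheme. Such a scheme is generically smooth and therefore has dense $K$-points. ∎

**Lemma 3.3.** *If $B$ is a semiabelian variety over $k$, a closed set $Y\subset B_L$ is horizontal if and only if it is defined over $k$.*

*Proof.* If $Y$ is defined over $k$, so is $[q]^{-1}Y$, and its $k$-points are dense.

Conversely, Lemma 3.1 holds over $k$ and gives $qB(K)\subset B(K^q)$. A horizontal $Y$ therefore has dense $K^q$-points. On any affine $k$-chart, its ideal is then defined over $K^q$ for all $q$. The smallest field of definition of this ideal lies in $\bigcap K^q=k$. ∎

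Call $G$ *admissible* if all its torsion points are $K$-rational. Groups defined over $k$ are admissible. So are products and connected subgroups of admissible groups, and their quotients by connected subgroups.

**Lemma 3.4.** *If $G$ contains an irreducible closed horizontal set $X$ with finite stabilizer, then $G$ is admissible.*

*Proof.* Fix $r>\dim G$ and put
$$\Sigma=\{(g,x_1,\dots,x_r)\in G\times X^r:\ x_i+g\in X\text{ for all }i\}.$$
This is the intersection of $G\times X^r$ with its image under an automorphism of $G^{r+1}$, so it is horizontal.

The part of $\Sigma$ with $g\notin\operatorname{Stab}(X)$ has dimension at most
$$\dim G+r(\dim X-1)<r\dim X.$$
Hence $\{0\}\times X^r$ is a component of $\Sigma$, and so is horizontal. It follows that all points of $[q]^{-1}(0)$ are $K$-rational. The prime-to-$p$ torsion is rational by (B). ∎

**Lemma 3.5.** *Torsion points of admissible groups are horizontal. Under a homomorphism of admissible groups, preimages and closures of images of horizontal sets are horizontal. In particular, fibres of horizontal sets over torsion points are horizontal.*

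*Proof.* For admissible $G$ we have $[q]^{-1}(qG(K))=G(K)$. Since $[q]$ is open, $Y\subset G$ is horizontal exactly when $Y\cap qG(K)$ is dense in $Y$ for all $q$. This gives the claims about torsion points and images.

For the preimage of $Y'\subset G'$ under $G\to G'$, intersect the graph with $G\times Y'$, apply Lemma 3.2, and project to $G$. ∎

We use Lemmas 3.2 and 3.5 freely from now on.

## 4. Divisors

**Proposition 4.1.** *If $D$ is a horizontal prime divisor of an admissible group $G$, then $G/\operatorname{Stab}(D)^0$ is isotrivial.*

*Proof.* Passing to the quotient, assume that $\operatorname{Stab}(D)$ is finite. Choose a torsion point $a\notin\operatorname{Stab}(D)$. By (C) there is $f\in L(G)$ with
$$\operatorname{div}f=D_a+D_{-a}-2D$$
on $G$. Its polar divisor is $2D$, so only finitely many translations preserve $f$.

*Step 1: the values of $f$ at torsion points.* Let $E\subset\overline G$ be the union of $D$, $D_a$, $D_{-a}$ and the boundary. It is closed and horizontal, and $f$ is a unit on $U=\overline G\setminus E$.

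Write $f\circ[q]=g^q$. Every component of the divisor of $g$ on $\overline G$ is a component of $[q]^{-1}E$, so this divisor is defined over $K$. The function $g$ spans $H^0(\overline G,\mathcal O(-\operatorname{div}g))$, and $H^0$ commutes with field extension. Hence $g$ is a scalar multiple of an element of $K(G)$.

Let $x,y\in U$ be torsion points. Write $x=qx'$ and $y=qy'$. Then $x',y'\in G(K)$, and
$$f(x)/f(y)=\bigl(g(x')/g(y')\bigr)^q\in K^q.$$
This holds for all $q$. After scaling $f$, therefore, **$f(x)\in k$ for every torsion point $x\in U$.**

*Step 2: comparison with a specialization.* Choose a finitely generated $k$-subalgebra $R\subset L$ over which:

* $G$ extends to an extension $\mathcal G$ of an abelian scheme by a torus;
* $U$ extends to an open subscheme $\mathcal U\subset\mathcal G$ with nonempty fibres;
* $f$ extends to a regular function on $\mathcal U$.

Choose a $k$-homomorphism $R\to k$. By the extension theorem for places, it extends to the residue map $O\to k$ of a valuation ring $O$ of $L$. Let $B$, $U_0$ and $f_0$ be the reductions of $\mathcal G$, $\mathcal U$ and $f$.

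For $p\nmid n$, the scheme $\mathcal G[n]_O$ is finite étale. It is split because $O$ is integrally closed in the algebraically closed field $L$. So reduction $x\mapsto\bar x$ is an isomorphism between the prime-to-$p$ torsion groups of $G$ and $B$. Let $H\subset G\times B_L$ be the identity component of the closure of its graph. By (A), $H$ surjects onto both factors.

If $\bar x\in U_0$, then $x\in\mathcal U(O)$ and $f_0(\bar x)$ is the reduction of $f(x)$. Since $f(x)\in k$, we get $f(x)=f_0(\bar x)$. By density,
$$f\circ\mathrm{pr}_1=f_0\circ\mathrm{pr}_2\quad\text{in }L(H).$$
Consequently, if $(s,0)\in H$, translation by $s$ preserves $f$. So $H\to B_L$ has finite kernel. As $\dim B=\dim G$, both projections of $H$ are isogenies. ∎

## 5. Producing divisors

The first lemma is purely geometric and holds over any algebraically closed field $\Omega$ of characteristic $p$.

**Lemma 5.1.** *Let $F$ be an irreducible closed subvariety of a semiabelian variety $G$, and let $F\to M$ be a dominant morphism to an abelian variety. Let $U\subset M$ be open, with complement of codimension at least two. Suppose that $F_U\to U$ is proper and that the diagonal is an open subset of $F_U\times_UF_U$. Then $F$ is a coset of an abelian subvariety.*

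*Proof.* The fibres of $F_U\to U$ are discrete, so this map is finite. Let $d$ be its separable degree. The tuples with pairwise distinct entries form a closed subset of the $d$-fold fibre power of $F_U$ over $U$. Its image in $U$ is closed and dense. So every point of $U$ has at least $d$ preimages in $F$.

Let $M''$ be the normalization of $M$ in $\Omega(F)$. Let $M'$ be its normalization in the maximal separable subextension, so that $M'\to M$ has degree $d$. The map $M''_U\to F_U$ is surjective and $M''\to M'$ is bijective. Hence every point of $U$ has at least $d$ preimages in $M'$. By (D), $M'$ is an abelian variety.

For large $q$, the Frobenius morphism $M'^{(1/q)}\to M'$ factors through $M''$. This gives a dominant rational map from the abelian variety $M'^{(1/q)}$ to $F$, defined on the preimage of $U$. Apply (E). ∎

**Proposition 5.2.** *Let $\varphi\colon G\to P=M\times T$ be a homomorphism of admissible groups, where $T$ is a torus and $M$ is an abelian variety with no horizontal prime divisor. Let $V\subset G$ be irreducible, closed and horizontal, with $V\to P$ dominant and generically finite. Then $V$ is stable under an abelian subvariety of $G$ that maps onto $M$.*

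*Proof.* Identify $V$ with the graph of $\varphi|_V$, and let $\overline V$ be its closure in $\overline G\times P$. Then $\overline V\to P$ is proper and generically finite. So the diagonal $\Delta$ is an irreducible component of
$$\overline V\times_P\overline V\subset\overline G\times\overline G\times P.$$
Let $W$ be the union of the other components.

The fibre product is an intersection of two horizontal sets. Hence $\Delta$, $W$ and $\Delta\cap W$ are horizontal. So is $\overline V\setminus V$, which is the intersection of $\overline V$ with $(\overline G\setminus G)\times P$.

Let $E\subset P$ be the union of the images of $\Delta\cap W$ and $\overline V\setminus V$. It is closed and horizontal, and its dimension is less than $\dim V=\dim P$. Over $P\setminus E$, the map $V\to P$ is proper and its diagonal is an open subset of the fibre square.

For a general torsion point $t\in T$, the fibre $E_t$ is a proper closed horizontal subset of $M$. By hypothesis it has codimension at least two. Torsion points are dense, so the same is true of the generic fibre of $E\to T$.

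Let $v\in V(\Omega)$ be generic over $L$, with image $\eta\in T(\Omega)$. Let $F$ be an irreducible component through $v$ of the fibre of $V_\Omega$ over $\eta$. We have $\dim F\ge\dim M$, and the fibre of $F\to M_\Omega$ through $v$ is finite. So $F$ dominates $M_\Omega$.

Lemma 5.1, with $U=M_\Omega\setminus E_\eta$, gives $F=v+S$ for an abelian subvariety $S$ mapping onto $M_\Omega$. By Lemma 2.1, $S$ is defined over $L$ and stabilizes $V$. ∎

Call a nonzero admissible group *minimal* if all its proper closed horizontal subsets are finite. For example, $\mathbb G_m$ is minimal.

**Corollary 5.3.** *An admissible simple abelian variety $M$ that is not isotrivial is minimal and has dimension at least two.*

*Proof.* Proper subvarieties of $M$ have finite stabilizer. So by Proposition 4.1, $M$ has no horizontal prime divisor. Since $\{0\}$ is horizontal, $\dim M\geq2$.

Suppose that $M$ has irreducible closed horizontal subsets of dimension strictly between $0$ and $\dim M$. Among them choose $Y$ of least dimension and $Z$ of greatest dimension.

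The set $Y+Z$ is irreducible, closed and horizontal. Its dimension exceeds $\dim Z$, since otherwise $Y-Y$ would stabilize $Z$. Hence $Y+Z=M$.

For a general torsion point $a$ we have $Y\not\subset a-Z$. Then $Y\cap(a-Z)$ is a proper closed horizontal subset of $Y$, so it is finite. Thus the sum map $Y\times Z\to M$ is surjective and generically finite.

By Proposition 5.2 with $T=0$, the stabilizer of $Y\times Z$ in $M^2$ is infinite. But it equals $\operatorname{Stab}(Y)\times\operatorname{Stab}(Z)$, which is finite. ∎

**Lemma 5.4.** *Let $Y$ be an irreducible closed horizontal subset of a product $\prod_iP_i$ of minimal groups. Let $I$ be maximal among the sets of indices for which $Y\to P_I=\prod_{i\in I}P_i$ is dominant. Then $Y\to P_I$ is generically finite. In particular, if $\dim P_i\geq2$ for all $i$, the product has no horizontal prime divisor.*

*Proof.* For $j\notin I$, the closure of the image of $Y$ in $P_I\times P_j$ is a proper horizontal subset. Its fibre over a general torsion point of $P_I$ is a proper closed horizontal subset of $P_j$, hence finite. So the fibre of $Y$ over a general torsion point of $P_I$ is finite. The last assertion follows because $\dim Y=\dim P_I$. ∎

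## 6. Horizontal varieties generate isotrivial groups

**Theorem 6.1.** *Let $X\subset G$ be irreducible, closed and horizontal. If $X$ has finite stabilizer and generates $G$, then $G$ is isotrivial.*

*Proof.* By Lemma 3.4, $G$ is admissible. Let $T$ be its toric part. By (C) there is a surjective homomorphism
$$\pi=(\pi_0,\pi_1)\colon G\to B_L\times M,\qquad(\ker\pi)^0=T,$$
where $B$ is an abelian variety over $k$, and $M=M_1\times\dots\times M_s$ is a product of simple non-isotrivial abelian subvarieties of $G/T$. By Corollary 5.3, each $M_i$ is minimal of dimension at least two.

**Step 1.** *There are a torus $T'$ and an irreducible closed horizontal set $V\subset X\times T'$ such that $V$ dominates $X$ and $\pi_1\times\mathrm{id}\colon V\to M\times T'$ is generically finite.*

Let $x\in X(\Omega)$ be generic over $L$, and put
$$\Phi=\{t\in T(\Omega):x+t\in X(\Omega)\}.$$
This set contains $0$, so $x+\operatorname{Stab}(\Phi)\subset X_\Omega$. By Lemma 2.1, the group
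$$\operatorname{Stab}(\Phi)=\bigcap_{\tau\in\Phi}(\Phi-\tau)$$
is finite. By noetherianity, there are $\tau_1,\dots,\tau_r\in\Phi$ with $\bigcap_i(\Phi-\tau_i)$ finite.

Choose an open set $U\subset B$ containing $\pi_0(x)$ and an injective morphism $u\colon U\to\mathbb G_m^n$, both defined over $k$. To do so, embed an affine neighbourhood in $\mathbb A^n$, add constants to the coordinates so that none vanishes at $\pi_0(x)$, and shrink the neighbourhood.

Put $T'=T^r\times\mathbb G_m^n$ and
$$\Sigma=\{(y,t_1,\dots,t_r,c)\in X\times T':\ y+t_i\in X\text{ for all }i,\ (\pi_0(y),c)\in\operatorname{graph}(u)\}.$$
The graph of $u$ is horizontal by Lemma 3.3, so $\Sigma$ is horizontal. It contains the $\Omega$-point
$$\xi=(x,\tau_1,\dots,\tau_r,u(\pi_0x)).$$

On the fibre of $\Sigma\to M\times T'$ through $\xi$ we have $y-x\in\ker\pi$. On the open part of this fibre where $y-x\in T$, we have $y-x\in\bigcap_i(\Phi-\tau_i)$, a finite set. So $\xi$ is isolated in its fibre. Take for $V$ the closure of an irreducible component of $\Sigma$ containing $\xi$.

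**Step 2.** *$M=0$.*

Suppose that $s\geq1$. The closure of the image of $X$ in $M_1$ is irreducible and horizontal, and it generates $M_1$. By minimality it is $M_1$. So $V$ dominates $M_1$.

The group $M\times T'$ is a product of minimal groups. Apply Lemma 5.4 to the closure of the image of $V$, choosing $I$ to include the factor $M_1$. We obtain a subproduct $M'\times T''$, with $M'\neq0$, such that $V\to M'\times T''$ is dominant and generically finite. By the same lemma, $M'$ has no horizontal prime divisor.

By Proposition 5.2, $V$ is stable under a nonzero abelian subvariety of $G\times T'$. This subvariety lies in $G\times0$, since $T'$ is affine. It therefore stabilizes $X$, a contradiction.

**Step 3.** *$G$ is isotrivial.*

Now $V\to T'$ is generically finite. Choose $m$ such that the sum map $X^m\to G$ is dominant. Let $V'$ be the closure of the image of $V^m$ in $G\times(T')^m$, where we add the $G$-coordinates. Then $V'$ is irreducible and horizontal, it dominates $G$, and $V'\to(T')^m$ is generically finite.

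Let $z_1,\dots,z_\ell\in L(V')$ be the torus coordinates. Order them so that $z_1,\dots,z_e$ is a transcendence basis over $L(G)$. Then
$$\operatorname{trdeg}_LL(z_1,\dots,z_\ell)=\dim V'=\dim G+e.\tag{1}$$

For $j>e$, let $D_j$ be the closure of the image of $V'$ in $G\times\mathbb G_m^{e+1}$ under $(g,z_1,\dots,z_e,z_j)$. It is a horizontal prime divisor. By Proposition 4.1,
$$Q_j=(G\times\mathbb G_m^{e+1})/\operatorname{Stab}(D_j)^0$$
is isotrivial. Let $N$ be the identity component of the kernel of $G\to\prod_{j>e}Q_j$. By (B), $G/N$ is isotrivial.

Each $D_j$ is stable under $N$, so its image in $(G/N)\times\mathbb G_m^{e+1}$ is still a divisor. Hence each $z_j$ is algebraic over $L(G/N)(z_1,\dots,z_e)$. Comparing with (1),
$$\dim G+e\leq\dim(G/N)+e.$$
So $N=0$, and $G$ is isotrivial. ∎

## 7. Proof of Theorem 1.1

In this section $L$ is again any algebraically closed field of characteristic $p$.

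**Lemma 7.1.** *If an irreducible closed set $X$ generates $G$, the number of irreducible components of $[q]^{-1}X$ is bounded independently of $q$.*

*Proof.* Fix $m$ such that the sum map $X^m\to G$ is dominant.

Since $[q]$ is finite and open, each component of $[q]^{-1}X$ maps onto $X$. So the finite group $G[q](L)$ permutes the components transitively. Let $X'$ be one of them, and let $H$ be its stabilizer in $G[q](L)$. The number $n$ of components is the index of $H$.

The isogeny $G/H\to G$ induced by $[q]$ has separable degree $n$. It is injective on a dense open subset of $X''=X'/H$. Hence $L((X'')^m)$ is purely inseparable over $L(X^m)$.

The sum map embeds $L(G/H)$ in $L((X'')^m)$ over $L(G)$. So the maximal separable subextension of $L(G/H)$ over $L(G)$, which has degree $n$, lies in $L(X^m)$. The algebraic closure of $L(G)$ in the finitely generated extension $L(X^m)$ has finite degree, and this degree bounds $n$. ∎

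*Proof of Theorem 1.1.*

**First reductions.** Pass to $A/\operatorname{Stab}_A(X)$, and translate by a point of $X\cap\Gamma'$ so that $0\in X$. The closures of the sums $X+\dots+X$ stabilize to a connected subgroup $G$. Replace $\Gamma$ by $\Gamma\cap G$. Now $X$ has finite stabilizer and generates $G$. It suffices to prove:

> $(*)$ There are $Y\subset B$ over $k$, an isogeny $h\colon B_L\to G$ and $a\in G(L)$ with $X=h(Y_L)+a$.

By Lemma 7.1, choose $q_0$ for which $[q_0]^{-1}X$ has the largest number of components, and let $X'$ be one of them. Then $[q]^{-1}X'$ is irreducible for all $q$.

The variety $X'$ has finite stabilizer and generates $G$. It satisfies the density hypothesis for the finitely generated group $[q_0]^{-1}\Gamma$. Moreover, $(*)$ for $X'$ implies $(*)$ for $X=[q_0]X'$. So we may assume that
$$[q]^{-1}X\text{ is irreducible for every }q.\tag{2}$$

**The field $K$.** Choose a regular finitely generated $\mathbb F_p$-subalgebra $R\subset L$ such that $G$ extends to a semiabelian scheme $\mathcal G$ over $R$, $\Gamma\subset\mathcal G(R)$, and $X$ is defined over $\operatorname{Frac}R$. We may assume that $L$ is the algebraic closure of $\operatorname{Frac}R$.

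The completion of $R$ at a maximal ideal is a ring $O=\mathbb F[[t_1,\dots,t_d]]$ with $\mathbb F$ finite. Let $K$ be a separable closure of $K_0=\operatorname{Frac}O$, and embed $L$ in $\overline K$ over $R$.

We check that $\bigcap K^q=k$. By unique factorization in $O$, we have $\bigcap K_0^q=\bigcap O^q=\mathbb F$. If $c\in\bigcap K^q$, the same holds for its conjugates over $K_0$. So the coefficients of its minimal polynomial lie in $K_0\cap K^q=K_0^q$ for every $q$. They therefore lie in $\mathbb F$, and $c\in k$.

**A horizontal translate.** The subgroup
$$\mathcal G(O)=\varprojlim_i\mathcal G(O/\mathfrak m^i)$$
of $G(K)$ is profinite. Let $\overline\Gamma$ be the closure of $\Gamma$ in it. The subgroup $q\overline\Gamma$ is compact. It has finite index in $\overline\Gamma$, because finitely many of its cosets cover the dense subgroup $\Gamma$. Put
$$C_q=\{\gamma\in\overline\Gamma:\ X\cap(\gamma+qG(K))\text{ is Zariski dense in }X_{\overline K}\}.$$
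Each $C_q$ is a union of cosets of $q\overline\Gamma$, so it is closed.

Each $C_q$ is also nonempty. Indeed, $\Gamma'\subset G(K)$ because $[n]$ is étale for $p\nmid n$, and $\Gamma'=\Gamma+q\Gamma'$. So $\Gamma'$ is covered by finitely many sets $\gamma+qG(K)$ with $\gamma\in\Gamma$. One of them meets the irreducible variety $X$ in a dense set.

The sets $C_q$ decrease as $q$ grows. By compactness there is $\gamma\in\bigcap_qC_q$.

For every $q$, the $K$-points of $[q]^{-1}(X-\gamma)$ have dense image in $X-\gamma$. This preimage is finite over $X-\gamma$ and irreducible by (2), so its $K$-points are dense. Thus $X-\gamma$ is horizontal.

**Conclusion.** By Theorem 6.1 there is an isogeny $h\colon B_{\overline K}\to G_{\overline K}$ with $B$ over $k$. Choose a component of $h^{-1}(X-\gamma)$ that maps onto $X-\gamma$. It is horizontal by Lemmas 3.4 and 3.5. By Lemma 3.3, it is $Y_{\overline K}$ for a subvariety $Y\subset B$ over $k$.

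By (B), $h$ is defined over $L$. The closed set
$$\{a\in G:h(Y_L)+a\subset X\}$$
is defined over $L$ and has the $\overline K$-point $\gamma$. So it has an $L$-point $a$. Comparing dimensions gives $X=h(Y_L)+a$, which is $(*)$. ∎

**Remark.** The argument uses that $\Gamma'$ consists of separable points. It does not address the full Mordell–Lang conjecture, in which division by $p$ is also allowed.

## References

[AV] D. Abramovich and J. F. Voloch, *Toward a proof of the Mordell–Lang conjecture in characteristic p*, Internat. Math. Res. Notices 1992, no. 5, 103–115.

[BBP1] F. Benoist, E. Bouscaren and A. Pillay, *On function field Mordell–Lang and Manin–Mumford*, arXiv:1404.6710.

[BBP2] F. Benoist, E. Bouscaren and A. Pillay, *On function field Mordell–Lang: the semiabelian case and the socle theorem*, arXiv:1702.02635.

[BLR] S. Bosch, W. Lütkebohmert and M. Raynaud, *Néron Models*, Springer, 1990.

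[Ca] B. Castle, *Restricted trichotomy in characteristic zero*, arXiv:2209.00730.

[CHY] B. Castle, A. Hasson and J. Ye, *Zilber's trichotomy in Hausdorff geometric structures*, arXiv:2405.02209.

[Co] C. Corpet, *Around the Mordell–Lang and Manin–Mumford conjectures in positive characteristic*, arXiv:1212.5193.

[H] E. Hrushovski, *The Mordell–Lang conjecture for function fields*, J. Amer. Math. Soc. 9 (1996), 667–690.

[HZ] E. Hrushovski and B. Zilber, *Zariski geometries*, J. Amer. Math. Soc. 9 (1996), 1–56.

[M] D. Mumford, *Abelian Varieties*, Oxford University Press, 1970.

[PR] R. Pink and D. Rössler, *On ψ-invariant subvarieties of semiabelian varieties and the Manin–Mumford conjecture*, J. Algebraic Geom. 13 (2004), 771–798.

[PZ] A. Pillay and M. Ziegler, *Jet spaces of varieties over differential and difference fields*, Selecta Math. 9 (2003), 579–599.

[R] D. Rössler, *On the Manin–Mumford and Mordell–Lang conjectures in positive characteristic*, Algebra Number Theory 7 (2013); arXiv:1104.4311.

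[SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224, Springer, 1971.

[XY] J. Xie and X. Yuan, *Geometric Bogomolov conjecture in arbitrary characteristics*, Invent. Math. 229 (2022), 607–637.

[Z] P. Ziegler, *Mordell–Lang in positive characteristic*, Rend. Semin. Mat. Univ. Padova 134 (2015); arXiv:1311.7608.
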